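\documentclass[twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\coker}{coker}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lex}{\mathrm{lex}}
\newenvironment{statement}[1]{\begin{itemize}\item[\textbf{(#1)}]\itshape}{\end{itemize}}

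\begin{document}

\title{Hilbert functions and Hilbert scheme strata of Buchsbaum algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D40, 13H10, 13D45, 14C05}
\keywords{Buchsbaum ring, Hilbert function, local cohomology, Betti numbers, Hilbert scheme}

\begin{abstract}
We prove a Macaulay theorem for Buchsbaum rings: in every dimension, codimension and characteristic we determine which Hilbert functions of standard graded Buchsbaum algebras occur together with which local cohomology. The inequalities of Novik and Swartz turn out to be the only restrictions. For fixed Hilbert function and local cohomology we also find the largest graded Betti numbers, and we show that the corresponding stratum of the Hilbert scheme is connected. The proofs use a class of ideals built from an Artinian algebra by imposing Koszul relations on its socle. Every Buchsbaum ideal degenerates to one of them without changing its cohomology.
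\end{abstract}
\maketitle

\section{Introduction}
Let $S=K[X_1,\dots,X_c,Y_1,\dots,Y_d]$ be a polynomial ring over an algebraically closed field, where $d\geq1$, and let $R=S/I$ be a graded quotient of dimension $d$. For Cohen-Macaulay rings $R$ the possible Hilbert functions are known by the work of Macaulay and Stanley \cite{Mac}, \cite{Sta}. If $R$ is only Buchsbaum, the modules $H^i_{S_+}(R)$ with $i<d$ are finite dimensional graded vector spaces, and one asks which Hilbert functions are compatible with given dimensions of these spaces.

In codimension two, Buchsbaum ideals have been described by Amasaki, Geramita and Migliore, and Chang \cite{A84}, \cite{A90}, \cite{GM}, \cite{Ch}. In arbitrary codimension, Goto showed that the total lengths of the local cohomology modules can be prescribed \cite{G80}, and necessary conditions on the Hilbert function were found in \cite{A90}, \cite{Nov}, \cite{GY}, \cite{NS}. To our knowledge no characterization has been available. We give one here.

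A \emph{table} is a family $b=(b^i_j)_{0\leq i<d,\;j\in\Z}$ of nonnegative integers, almost all zero. For a table $b$ and a function $h:\N\to\N$, let $\B(h,b)$ be the set of homogeneous ideals $I\subset S$ such that $S/I$ is Buchsbaum of dimension $d$, has Hilbert function $h$, and satisfies
$$\dim_KH^i_{S_+}(S/I)_j=b^i_j\qquad\text{for all }0\leq i<d,\ j\in\Z.$$
Put
$$s_k:=\sum_{i=0}^{d-1}\binom di b^i_{k-i},\qquad
e_b(t):=\sum_{i,j}b^i_j\sum_{l=i}^d(-1)^{l-i}\binom dl t^{l+j},$$
and define integers $g_k$ by
$$\sum_k g_kt^k:=(1-t)^d\sum_{k\geq 0}h(k)t^k-e_b(t).$$
With Macaulay's operator $a\mapsto a^{\langle k\rangle}$, the answer is the following (cf.\ Theorem \ref{existence}):

\begin{statement}{1.1}
$\B(h,b)$ is non-empty if and only if these three conditions hold:
\begin{enumerate}
\item[(M1)] $b^i_j=0$ whenever $i+j\leq0$;
\item[(M2)] $g_0=1$, all $g_k$ are nonnegative, and almost all of them vanish;
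\item[(M3)] $g_1+s_1\leq c$, and $g_{k+1}+s_{k+1}\leq g_k^{\langle k\rangle}$ for all $k\geq1$.
\end{enumerate}
\end{statement}

The necessity of these conditions is a consequence of the socle theorem of Novik and Swartz \cite{NS}. The new part is their sufficiency. In fact we prove a converse of the socle theorem itself (cf.\ Theorem \ref{reductions}). As consequences we obtain the least multiplicity and embedding dimension for a given table, and an explicit test for the Hilbert functions of arithmetically Buchsbaum curves in any projective space (cf.\ Corollaries \ref{minimal} and \ref{curves}).

The theorem of Bigatti, Hulett and Pardue \cite{Bi}, \cite{Hu}, \cite{P} also has a Buchsbaum counterpart (cf.\ Theorem \ref{betti}, which gives the numbers explicitly):

\begin{statement}{1.2}
If $\B(h,b)$ is non-empty, one of its members maximizes all graded Betti numbers simultaneously.
\end{statement}

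Hilbert schemes of projective space are connected \cite{Ha}, and so is the space of all ideals with a given Hilbert function \cite{P}. Buchsbaum curves in $\mathbb P^3$ with fixed cohomology even form an irreducible family \cite{Bo}, \cite{MDP}. Irreducibility is lost in higher codimension, already for $b=0$. We prove that connectedness survives (cf.\ Theorem \ref{connected}):

\begin{statement}{1.3}
Any two ideals of $\B(h,b)$ are joined by a chain of rational curves inside $\B(h,b)$.
\end{statement}

The classical theorems are proved by passing to a Borel-fixed ideal. That step is not available here. The quotient by a Borel-fixed ideal is sequentially Cohen-Macaulay \cite{HPV}, so each of its local cohomology modules of positive index is zero or of infinite length. Thus $\B(h,b)$ contains no Borel-fixed ideal once $b^i_j\neq0$ for some $i>0$.

We use a partial degeneration instead. To an Artinian ideal $\fb\subset K[X_1,\dots,X_c]$ with at least $s_k$ minimal generators in each degree $k$ we attach ideals $I(\fb,\pi)\subset S$, which we call \emph{model ideals}. The construction extends Goto's idealizations of Koszul syzygies \cite{G80}. The two facts we need are these (cf.\ Propositions \ref{model} and \ref{degeneration}):

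\begin{statement}{1.4}
The ring $S/I(\fb,\pi)$ is Buchsbaum with table $b$.
\end{statement}

\begin{statement}{1.5}
If $I\in\B(h,b)$ and $Y_1,\dots,Y_d$ is a system of parameters of $S/I$, then the ideal of forms of lowest $Y$-degree of $I$ is a model ideal in $\B(h,b)$.
\end{statement}

The quotient in (1.5) is the associated graded ring of a parameter ideal, which is Buchsbaum by a theorem of Goto \cite{G83}. What matters for us is its explicit form. It reduces (1.1), (1.2) and (1.3) to statements about $\fb$, where lex ideals can be used.

Model ideals are usually not radical. We make no claim that (M1)--(M3) suffice for reduced algebras. In particular, we do not settle the corresponding problem for Buchsbaum simplicial complexes (cf.\ \cite{NS}, \cite{Mu}).

\section{Preliminaries}
This section fixes the notation and states the results on lex ideals and Buchsbaum modules on which the proofs depend.

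\subsection{Notations and definitions}
\begin{notation}
The field $K$ is algebraically closed, of any characteristic, and $c\geq0$, $d\geq1$ are integers. We put
$$T:=K[X_1,\dots,X_c],\qquad P:=K[Y_1,\dots,Y_d],\qquad S:=T\otimes P,$$
with all variables of degree one. Unadorned tensor products are taken over $K$. The homogeneous maximal ideals are $T_+$, $P_+$, $S_+$.

Modules are graded and finitely generated. We write $H^i(M)$ for local cohomology with support in the homogeneous maximal ideal, $H_M(t)$ for the Hilbert series, and $\beta_{p,q}(M):=\dim_K\Tor_p(M,K)_q$. Betti numbers of quotients of $T$ are taken over $T$, all others over $S$. A module $M$ of dimension $d$ \emph{has table} $b$ if $\dim_KH^i(M)_j=b^i_j$ for all $i<d$ and all $j$.

An ideal $\fb\subset T$ is called \emph{Artinian} if it is homogeneous, lies in $T_+$, and $T/\fb$ has finite length. The symbols $s_k$, $e_b$, $g_k$ and $\B(h,b)$ keep their meaning from the introduction.
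\end{notation}

\begin{definition}
Let $U\subset\mathbb A^1_K$ be open and non-empty, with coordinate ring $\cO$. A \emph{family} of ideals of $S$ is a homogeneous ideal of $\cO\otimes S$ such that every graded piece of the quotient is free over $\cO$. Its \emph{members} are its specializations at the closed points of $U$. Families of ideals of $T$ are defined in the same way.

A \emph{chain} is a finite sequence of families, each having a member in common with the next. It \emph{joins} any two ideals which occur as members in it.
\end{definition}

\begin{remark}\label{families}
a) An ideal $I$ and its image under a linear change of coordinates $\gamma$ are members of one family. It is obtained by applying $(1-u)\,\mathrm{id}+u\gamma$ to $I$, for those $u$ for which this map is invertible.

b) An ideal $I$ and its initial ideal $I'$ for a weight or a term order are members of a family over $\mathbb A^1_K$ all of whose members over $\mathbb A^1_K\setminus\{0\}$ are isomorphic to $I$ (cf.\ \cite[Section 15.8]{E}). The graded Betti numbers of $I'$ are at least those of $I$ (cf.\ \cite[Theorem 8.29]{MS}).
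\end{remark}

\subsection{Lex ideals}
For $k\geq1$ write a positive integer as $a=\binom{a_k}{k}+\dots+\binom{a_r}{r}$ with $a_k>\dots>a_r\geq r\geq1$. Then $a^{\langle k\rangle}:=\binom{a_k+1}{k+1}+\dots+\binom{a_r+1}{r+1}$, and $0^{\langle k\rangle}:=0$. This is an increasing function of $a$. For $a\in\Z$ we set
$$\partial_k(a):=\min\{x\in\N\mid x^{\langle k\rangle}\geq a\}.$$

\begin{proposition}[{Macaulay; cf.\ \cite[Section 4.2]{BH}}]\label{macaulay}
a) Let $k\geq1$, and let $L\subset T_k$ be a subspace of codimension $a$. Then $T_1L$ has codimension at most $a^{\langle k\rangle}$ in $T_{k+1}$. If $L$ is spanned by a lex segment, then so is $T_1L$, and equality holds.

b) Let $(a_k)_{k\geq 0}$ be nonnegative integers with $a_0=1$, $a_1\leq c$ and $a_{k+1}\leq a_k^{\langle k\rangle}$ for $k\geq1$. Then there is a unique lex ideal $\fl\subset T$ with $\dim_K(T/\fl)_k=a_k$ for all $k$.
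\end{proposition}

\begin{proposition}[{\cite{Bi}, \cite{Hu}, \cite{P}}]\label{pardue}
Let $\fb\subset T$ be a homogeneous ideal, and let $\fb^\lex$ be the lex ideal with the same Hilbert function.

a) $\beta_{p,q}(T/\fb)\leq\beta_{p,q}(T/\fb^\lex)$ for all $p,q$.

b) There is a chain joining $\fb$ and $\fb^\lex$ all of whose members $\fc$ satisfy $\beta_{p,q}(T/\fc)\geq\beta_{p,q}(T/\fb)$ for all $p,q$.
\end{proposition}

Part b) is the construction by which Pardue proves a) in arbitrary characteristic \cite[Theorems 31 and 34]{P}. He reaches $\fb^\lex$ by finitely many steps of three kinds. Two of them are those of Remark \ref{families}. The third polarizes a monomial ideal and substitutes general linear forms for the new variables. Interpolating linearly between this substitution and the one which undoes the polarization gives, over an open part of the line, a family with constant Betti numbers.

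\subsection{Buchsbaum modules}
Let $Q$ be one of the rings $P$ and $S$. A $Q$-module $M$ of dimension $d$ is \emph{Buchsbaum} if, after localizing at $Q_+$, every system of parameters $a_1,\dots,a_d$ of $M$ satisfies
\begin{equation}\label{weak}
(a_1,\dots,a_{i-1})M:a_i=(a_1,\dots,a_{i-1})M:Q_+\qquad(1\leq i\leq d).
\end{equation}

\begin{proposition}[{\cite[Chapter I, 2.10 and 2.16]{SV}}]\label{criterion}
A $Q$-module $M$ of dimension $d$ is Buchsbaum if and only if the canonical map $\Ext^i_Q(K,M)\to H^i(M)$ is surjective for every $i<d$.
\end{proposition}

\begin{notation}\label{koszul}
Let $V:=P_1$, and place $\Lambda^iV$ in degree $i$. For $0\leq i\leq d$ let
$$E_i:=\coker(\Lambda^{i+1}V\otimes P\to\Lambda^iV\otimes P)$$
be the cokernel of the Koszul differential. Then $E_0=K$, and for $i<d$ there are exact sequences
\begin{equation}\label{short}
0\to E_{i+1}\to\Lambda^iV\otimes P\to E_i\to0.
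\end{equation}
From now on a table $b$ is fixed, and we put
$$W:=\bigoplus_{i,j}\bigl(\Lambda^iV(-j)\bigr)^{b^i_j},\quad
E:=\bigoplus_{i,j}E_i(-j)^{b^i_j},\quad
N:=\bigoplus_{i,j}E_{i+1}(-j)^{b^i_j}.$$
So $E=(W\otimes P)/N$, and $N$ is generated by elements of $W\otimes P_1$. By the exactness of the Koszul complex,
\begin{equation}\label{numerics}
\dim_KW_k=s_k,\qquad(1-t)^dH_E(t)=e_b(t).
\end{equation}
All these $P$-modules are also regarded as $S$-modules on which $T_+$ acts as zero. This does not change their local cohomology.
\end{notation}

\begin{lemma}\label{syzygies}
Let $0\leq i<d$. Then $H^l(E_i)=0$ for $l<d$, $l\neq i$, and $H^i(E_i)\cong K$ is concentrated in degree zero. Let $\varepsilon_i\in\Ext^i_Q(K,E_i)$ be the image of $\mathrm{id}_K$ under the connecting maps of the sequences \eqref{short}. Then the canonical map sends $\varepsilon_i$ to a generator of $H^i(E_i)$.
\end{lemma}

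\begin{proof}
The case $i=0$ is clear. The middle term of \eqref{short} has depth $d$. Hence $H^0(E_{i+1})=0$, and the connecting map $H^l(E_i)\to H^{l+1}(E_{i+1})$ is bijective for $l+1<d$. The canonical maps commute with connecting maps, so the claim follows by induction on $i$.
\end{proof}

The next statement is the graded form of Goto's structure theorem \cite{G87}. We include a proof, since the degrees matter here.

\begin{proposition}\label{goto}
Let $M$ be a Buchsbaum $P$-module of dimension $d$ with table $b$. Then $M\cong E\oplus F$ as graded $P$-modules, with $F$ free.
\end{proposition}

\begin{proof}
Every element of $\Ext^i_P(K,M)_j$ is the image of $\varepsilon_i$ under a homomorphism $E_i(-j)\to M$ of degree zero. By Proposition \ref{criterion} and Lemma \ref{syzygies} there is therefore a homomorphism $E\to M$ which is bijective on $H^i$ for all $i<d$. Add a free module $G$ to obtain an exact sequence
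$$0\to C\to E\oplus G\to M\to0.$$
Then $H^i(C)=0$ for $i<d$, so $C$ is free. As $H^{d-1}(E\oplus G)\to H^{d-1}(M)$ is surjective, local duality shows that $\Ext^1_P(M,C)\to\Ext^1_P(E\oplus G,C)$ is injective. This map kills the class of our sequence. So the sequence splits, and $M\oplus C\cong E\oplus G$.

The dual of the Koszul complex is exact at the positions $i<d$. Hence every homomorphism $E\to P$ has its image in $P_+$, and $E$ has no nonzero free summand. The Krull-Schmidt theorem for graded modules now gives the claim.
\end{proof}

\section{Model ideals}
We now construct Buchsbaum algebras which contain $E$ as an ideal with Cohen-Macaulay quotient. We then compute their Betti numbers and show that every Buchsbaum algebra degenerates to one of them.

\subsection{Socle systems}
\begin{definition}
A \emph{socle system} for the table $b$ is a pair $(\fb,\pi)$, where $\fb\subset T$ is an Artinian ideal and $\pi:\fb\to W$ is a surjective, degree preserving $K$-linear map with $\pi(T_+\fb)=0$.

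In this situation $\pi\otimes1:\fb S=\fb\otimes P\to W\otimes P$ is $S$-linear. The ideal
$$I(\fb,\pi):=(\pi\otimes1)^{-1}(N)=\ker(\fb S\to W\otimes P\to E)$$
is called the \emph{model ideal} of $(\fb,\pi)$.
\end{definition}

\begin{remark}\label{systems}
a) By \eqref{numerics}, an Artinian ideal $\fb$ belongs to some socle system if and only if it has at least $s_k$ minimal generators of degree $k$ for every $k\in\Z$.

b) The kernel $\fa:=\ker\pi$ is an Artinian ideal, since $T_+\fb\subset\fa\subset\fb$. The map $\pi$ identifies $W$ with the subspace $\fb/\fa$ of the socle of $A:=T/\fa$. Conversely, every Artinian ideal $\fa$ together with a graded embedding of $W$ into $A_+\cap\Soc A$ arises from a socle system.

c) There are exact sequences of $S$-modules
\begin{gather}
0\to E\to S/I(\fb,\pi)\to(T/\fb)\otimes P\to0,\label{first}\\
0\to N\to(T/\fa)\otimes P\to S/I(\fb,\pi)\to0.\label{second}
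\end{gather}
\end{remark}

\begin{proposition}\label{model}
Let $(\fb,\pi)$ be a socle system, $\fa:=\ker\pi$ and $R:=S/I(\fb,\pi)$.

a) $R$ is Buchsbaum of dimension $d$ with table $b$.

b) $(1-t)^dH_R(t)=H_{T/\fb}(t)+e_b(t)$.

c) $R/(Y_1-\lambda_1,\dots,Y_d-\lambda_d)\cong T/\fa$ for all $\lambda_1,\dots,\lambda_d\in T_1$.
\end{proposition}

\begin{proof}
a) The last term of \eqref{first} is a nonzero Cohen-Macaulay module of dimension $d$. So $\dim R=d$, and $H^i(E)\to H^i(R)$ is bijective for $i<d$. By Lemma \ref{syzygies}, $R$ has table $b$. In the commutative square
$$\begin{array}{ccc}
\Ext^i_S(K,E)&\longrightarrow&\Ext^i_S(K,R)\\
\downarrow&&\downarrow\\
H^i(E)&\overset{\cong}{\longrightarrow}&H^i(R)
\end{array}\qquad(i<d)$$
the left arrow is surjective by the same lemma. Hence so is the right arrow, and Proposition \ref{criterion} applies.

b) This follows from \eqref{first} and \eqref{numerics}.

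c) As $N$ is generated in $W\otimes P_1$, the ideal $I(\fb,\pi)$ is generated by $\fa$ and by elements $\sum_lf_lY_l$ with $f_l\in\fb$. The substitution $Y_l\mapsto\lambda_l$ sends the latter into $T_+\fb\subset\fa$.
\end{proof}

\begin{example}\label{octic}
Let $T=K[x,y,z]$ and $P=K[u,v]$, and let $b^1_1=b^1_2=1$ be the only nonzero entries of $b$. Then $W=V(-1)\oplus V(-2)$. Take
$$\fb=(x^2,xy,xz,y^2,yz^2,z^3).$$
Let $\pi$ kill $x^2$ and $xy$, and let it send the pairs $(xz,y^2)$ and $(yz^2,z^3)$ to the basis $(u,v)$ of the first and of the second summand. Then
$$I(\fb,\pi)=(x^2,\ xy,\ xz^2,\ y^3,\ y^2z,\ yz^3,\ z^4,\ uy^2-vxz,\ uz^3-vyz^2).$$
The Hilbert series of the quotient is $(1+3t+4t^2+t^3-t^4)/(1-t)^2$. So the ideal defines an arithmetically Buchsbaum curve of degree $8$ and arithmetic genus $3$ in $\mathbb P^4$, with Hartshorne-Rao module $K(-1)\oplus K(-2)$.
\end{example}

\subsection{The Betti numbers of a model ideal}
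\begin{notation}
For $p\in\N$ and $k\in\Z$ put
$$\kappa_{p,k}:=\sum_{i=0}^{d-1}b^i_{k-i}\sum_{l=1}^{p}\binom{c}{p-l}\binom{d}{i+l}.$$
\end{notation}

\begin{proposition}\label{modelbetti}
Let $(\fb,\pi)$ be a socle system and $\fa:=\ker\pi$. Then
$$\beta_{p,p+k}\bigl(S/I(\fb,\pi)\bigr)=\beta_{p,p+k}(T/\fa)+\kappa_{p,k}\qquad\text{for all }p,k.$$
\end{proposition}

\begin{proof}
The sequence \eqref{second} is also homogeneous for the $Y$-degree, if $T$ and $W$ are given $Y$-degree zero. The module $N$ lives in positive $Y$-degrees, hence so does $\Tor^S_p(N,K)$. On the other hand,
$$\Tor^S_p((T/\fa)\otimes P,K)=\Tor^T_p(T/\fa,K)$$
lives in $Y$-degree zero. So the maps between these two spaces vanish, and the long exact sequence gives
$$\beta_{p,q}\bigl(S/I(\fb,\pi)\bigr)=\beta_{p,q}(T/\fa)+\beta_{p-1,q}(N).$$

The minimal free resolution of $E_{i+1}$ over $P$ has the term $\Lambda^{i+l}V\otimes P$ in position $l-1$, for $l\geq1$. Its tensor product over $K$ with the Koszul complex of $T$ is the minimal free resolution over $S$. Thus $\Tor^S_{p-1}(E_{i+1}(-j),K)$ has dimension $\sum_{l=1}^p\binom c{p-l}\binom d{i+l}$ and is concentrated in degree $p+i+j$. Summing over the summands of $N$ we get $\beta_{p-1,p+k}(N)=\kappa_{p,k}$.
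\end{proof}

\subsection{The initial ideal of a Buchsbaum ideal}
For a homogeneous ideal $I\subset S$, let $I^*$ be the ideal spanned by the components of lowest $Y$-degree of the nonzero elements of $I$. It is the initial ideal of $I$ for the weight which is $1$ on the $X_i$ and $0$ on the $Y_l$. For $R=S/I$ we have
$$S/I^*=\operatorname{gr}(R):=\bigoplus_{r\geq0}P_+^rR/P_+^{r+1}R.$$

\begin{proposition}\label{degeneration}
Let $I\in\B(h,b)$, and assume that $Y_1,\dots,Y_d$ is a system of parameters of $R:=S/I$. Write $A:=R/P_+R=T/\fa$. Then there is a socle system $(\fb,\pi)$ with $\ker\pi=\fa$ and $I^*=I(\fb,\pi)$. In particular $I^*\in\B(h,b)$, and $\dim_K(T/\fb)_k=g_k$ for all $k$.
\end{proposition}

\begin{proof}
The ring $R$ is finite over $P$, and its localizations at $P_+$ and at $S_+$ agree. A system of parameters of $P_{P_+}$ is also one of $R_{S_+}$. So \eqref{weak} shows that $R$ is a Buchsbaum $P$-module, and it has table $b$ over $P$ as well. By Proposition \ref{goto} we may write $R=E\oplus F$ as a graded $P$-module, with $F$ free. Reduction modulo $P_+$ gives
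$$A=W\oplus F/P_+F.$$

\emph{Claim: $W\subset A_+\cap\Soc A$.}

A summand $E_i(-j)$ of $E$ has generators $e_G$, indexed by the subsets $G\subset\{1,\dots,d\}$ with $i$ elements. Since $i<d$, there is an index $l\notin G$. The Koszul relation belonging to $G\cup\{l\}$ shows that
$$Y_le_G\in(Y_m\mid m\in G)R.$$
The variables $Y_m$ with $m\in G$, followed by $Y_l$, are part of a system of parameters of $R$. Therefore \eqref{weak} yields $S_+e_G\subset(Y_m\mid m\in G)R\subset P_+R$. This proves $W\subset\Soc A$.

Suppose that $W_0\neq0$. Then $1\in\Soc A$, so $A=K=W$ and $F=0$. As $\binom di\geq2$ for $0<i<d$, this forces $R=E=E_0=K$, contrary to $d\geq1$. The claim follows.

\smallskip
Let $\fb\subset T$ be the preimage of $W$, and let $\pi:\fb\to W$ be the projection. By the claim, $(\fb,\pi)$ is a socle system with $\ker\pi=\fa$.

The module $I^*/\fa S$ is the kernel of the natural surjection $A\otimes P\to\operatorname{gr}(R)$. This map depends only on the $P$-module structure of $R$, so it is the direct sum of the corresponding maps for $F$ and for $E$. For $F$ it is bijective. Each summand $E_i(-j)$ of $E$ is generated in a single degree, so its $P_+$-adic filtration is a shift of its filtration by degree. Hence $\operatorname{gr}(E)=E$, and the kernel of $W\otimes P\to\operatorname{gr}(E)$ is $N$. Thus
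$$I^*/\fa S=N\subset W\otimes P=\fb S/\fa S,$$
which means $I^*=I(\fb,\pi)$.

Finally, $I$ and $I^*$ have the same Hilbert function. So the last assertions follow from Proposition \ref{model} a) and b).
\end{proof}

The claim in this proof is the socle theorem of Novik and Swartz \cite[Theorem 2.2]{NS} for rings. Model ideals show that it is the only constraint on an Artinian reduction:

\begin{theorem}\label{reductions}
Let $b$ be a table, $\fa\subset T$ an Artinian ideal and $A:=T/\fa$. The following are equivalent:
\begin{enumerate}
\item[(i)] There is a graded Buchsbaum quotient $R$ of $S$, of dimension $d$ and with table $b$, such that $A$ is isomorphic to $R$ modulo a linear system of parameters.
\item[(ii)] $\dim_K(A_+\cap\Soc A)_k\geq s_k$ for all $k\in\Z$.
\end{enumerate}
In this case $R$ can be chosen so that its quotient by $d$ general linear forms is isomorphic to $A$.
\end{theorem}

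\begin{proof}
Assume (i). After a change of coordinates the system of parameters is $Y_1,\dots,Y_d$, and (ii) follows from Proposition \ref{degeneration} and Remark \ref{systems} b).

Assume (ii). By Remark \ref{systems} b) there is a socle system with $\ker\pi=\fa$, and we apply Proposition \ref{model} a) and c). Note that a general subspace of dimension $d$ of $S_1$ has a basis of the form $Y_1-\lambda_1,\dots,Y_d-\lambda_d$ with $\lambda_l\in T_1$.
\end{proof}

\section{Application to Hilbert functions and Hilbert schemes}
We can now prove the statements (1.1), (1.2) and (1.3).

\begin{theorem}\label{existence}
The set $\B(h,b)$ is non-empty if and only if \textup{(M1)}, \textup{(M2)} and \textup{(M3)} hold.
\end{theorem}

\begin{proof}
Let $I\in\B(h,b)$. Since $K$ is infinite, we may change coordinates so that Proposition \ref{degeneration} applies. We get a socle system $(\fb,\pi)$ with $\dim_K(T/\fb)_k=g_k$, which gives (M2). As $W$ is a quotient of $\fb\subset T_+$, we have $s_k=0$ for $k\leq0$, which is (M1). Moreover $T_1\fb_k\subset\ker\pi$, so that
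$$g_{k+1}+s_{k+1}=\dim_K(T/\ker\pi)_{k+1}\leq\dim_K(T_{k+1}/T_1\fb_k).$$
The right hand side equals $c$ for $k=0$. For $k\geq1$ it is at most $g_k^{\langle k\rangle}$ by Proposition \ref{macaulay} a). This is (M3).

Conversely, assume (M1)--(M3). By Proposition \ref{macaulay} b) there is an Artinian lex ideal $\fb$ with $\dim_K(T/\fb)_k=g_k$. It has $c-g_1$ minimal generators of degree one. By Proposition \ref{macaulay} a) it has $g_k^{\langle k\rangle}-g_{k+1}$ minimal generators of degree $k+1$, for $k\geq1$. By (M1), (M3) and Remark \ref{systems} a) there is a socle system $(\fb,\pi)$. Proposition \ref{model} shows that $I(\fb,\pi)\in\B(h,b)$.
\end{proof}

\begin{remark}
The theorem also decides whether a function $h$ alone belongs to a Buchsbaum algebra, because only finitely many tables have to be tested. Indeed, let $e$ be the multiplicity determined by $h$. If $s_k\neq0$, then $g_0,\dots,g_{k-1}$ are positive by (M3), so $k\leq e$ by \eqref{first}. Furthermore $s_k\leq\dim_KT_k$.
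\end{remark}

\begin{corollary}\label{minimal}
Let $b$ be a table satisfying \textup{(M1)}. Put $\gamma_k:=0$ for $k\gg0$, define $\gamma_k:=\partial_k(\gamma_{k+1}+s_{k+1})$ for $k\geq1$ by descending recursion, and put $\gamma_0:=1$. Among all standard graded Buchsbaum $K$-algebras of dimension $d$ with table $b$ there is one whose Hilbert function is smallest in every degree. Its Hilbert series is $\bigl(\sum_k\gamma_kt^k+e_b(t)\bigr)/(1-t)^d$. In particular, the least embedding dimension and the least multiplicity of such an algebra are
$$d+\gamma_1+s_1\qquad\text{and}\qquad\sum_k\gamma_k+\sum_{i\geq1}\sum_j\binom{d-1}{i-1}b^i_j.$$
\end{corollary}

\begin{proof}
For any such algebra, (M3) and descending induction give $g_k\geq\gamma_k$ for all $k$. The sequence $(\gamma_k)$ itself satisfies (M2) and (M3) with $c=\gamma_1+s_1$, so it occurs by Theorem \ref{existence}. The two formulas hold because the coefficient of $t$ in $e_b$ is $s_1$, and because $E_i$ has rank $\binom{d-1}{i-1}$ for $i\geq1$.
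\end{proof}

For the table of Example \ref{octic} one finds $(\gamma_k)=(1,3,2,0,\dots)$. So the curve given there has the least possible degree, and no curve in $\mathbb P^3$ has its Hartshorne-Rao module in those degrees.

For curves the table can be eliminated from Theorem \ref{existence}.

\begin{corollary}\label{curves}
Let $p=\sum_kp_kt^k\in\Z[t]$ with $p_0=1$. Put $r_j:=0$ for $j\geq\deg p$, and define by descending recursion
$$r_j:=\max\{0,\ 2r_{j+1}-p_{j+2}+\partial_{j+2}(p_{j+3}+r_{j+1})\}\qquad(j\geq0).$$
There is an arithmetically Buchsbaum curve in $\mathbb P^{c+1}$ with Hilbert series $p/(1-t)^2$ if and only if
$$2r_0+\partial_1(p_2+r_0)\leq p_1\leq c.$$
In this case $(r_j)$ is the smallest Rao function of such a curve.
\end{corollary}

\begin{proof}
Here $d=2$ and $b^0_j=0$. Write $\rho_j:=b^1_j$. Then $s_k=2\rho_{k-1}$ and $g_k=p_k-2\rho_{k-1}+\rho_{k-2}$. So (M1)--(M3) say that $\rho_j=0$ for $j<0$, that $p_1\leq c$, and that
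$$\rho_{k-2}\geq2\rho_{k-1}-p_k+\partial_k(p_{k+1}+\rho_{k-1})\qquad\text{for all }k\geq1.$$
The right hand side increases with $\rho_{k-1}$. Hence $(r_j)$ is the smallest finitely supported nonnegative solution of the inequalities with $k\geq2$. If any such solution satisfies the remaining inequality, the one with $k=1$, then so does $(r_j)$.
\end{proof}

\begin{theorem}\label{betti}
Assume that $\B(h,b)$ is non-empty, and let $\fl\subset T$ be the lex ideal with $\dim_K(T/\fl)_k=g_k+s_k$. Then every $I\in\B(h,b)$ satisfies
$$\beta_{p,p+k}(S/I)\leq\beta_{p,p+k}(T/\fl)+\sum_{i=0}^{d-1}b^i_{k-i}\sum_{l=1}^{p}\binom{c}{p-l}\binom{d}{i+l}$$
for all $p$ and $k$. There is an ideal in $\B(h,b)$ for which all these inequalities are equalities.
\end{theorem}

\begin{proof}
Change coordinates so that Proposition \ref{degeneration} applies, and write $I^*=I(\fb,\pi)$. The ideal $\ker\pi$ has the same Hilbert function as $\fl$. The bound follows by applying Remark \ref{families} b), Proposition \ref{modelbetti} and Proposition \ref{pardue} a) in turn.

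Now let $\fb$ be the lex ideal with $\dim_K(T/\fb)_k=g_k$. In each degree the three ideals $T_+\fb$, $\fl$, $\fb$ are spanned by lex segments. Comparing dimensions by means of (M3) we get $T_+\fb\subset\fl\subset\fb$. Any graded isomorphism $\fb/\fl\cong W$ then defines a socle system with $\ker\pi=\fl$. By Propositions \ref{model} and \ref{modelbetti}, its model ideal lies in $\B(h,b)$ and attains the bound.
\end{proof}

For the last theorem we have to move model ideals in families.

\begin{lemma}\label{lifting}
a) Let $\cB\subset\cO\otimes T$ be a family of Artinian ideals $\fb_u$, each of which belongs to some socle system. Then there are socle systems $(\fb_u,\pi_u)$ such that the ideals $I(\fb_u,\pi_u)$ are the members of a family.

b) If $(\fb,\pi_0)$ and $(\fb,\pi_1)$ are socle systems, then $I(\fb,\pi_0)$ and $I(\fb,\pi_1)$ lie in a family all of whose members have the form $I(\fb,\pi)$.
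\end{lemma}

\begin{proof}
Suppose first that $\Pi:\cB\to\cO\otimes W$ is a surjective, degree preserving $\cO$-linear map which kills $T_+\cB$. Let $\mathcal I\subset\cO\otimes S$ be the kernel of the induced surjection $\cB\otimes P\to\cO\otimes E$. In the exact sequence
$$0\to\cO\otimes E\to(\cO\otimes S)/\mathcal I\to\bigl((\cO\otimes T)/\cB\bigr)\otimes P\to0$$
the outer terms are free over $\cO$ in each degree. So $\mathcal I$ is a family. The surjection defining $\mathcal I$ splits over $\cO$, so its kernel commutes with specialization. Thus the members of $\mathcal I$ are the ideals $I(\fb_u,\Pi_u)$. In both parts it remains to find $\Pi$.

a) The module $(\cB/T_+\cB)_k$ is finitely generated over the principal ideal domain $\cO$. Its fibre at $u$ is $(\fb_u/T_+\fb_u)_k$, which has dimension at least $s_k$ for every $u$. So its rank is at least $s_k$, and it surjects onto $\cO\otimes W_k$. These surjections define $\Pi$.

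b) Take the constant family $\cB=\cO\otimes\fb$ and $\Pi=(1-u)\pi_0+u\pi_1$, over the open set of those $u$ for which this map is surjective.
\end{proof}

\begin{theorem}\label{connected}
Any two ideals of $\B(h,b)$ are joined by a chain all of whose members lie in $\B(h,b)$.

Consequently $\B(h,b)$ is a connected subset of the graded Hilbert scheme of $S$ with Hilbert function $h$. Likewise, the arithmetically Buchsbaum subschemes $Z$ of a projective space with given Hilbert function and given numbers $h^i(\mathcal I_Z(j))$, for $1\leq i\leq\dim Z$ and $j\in\Z$, form a connected subset of Grothendieck's Hilbert scheme.
\end{theorem}

\begin{proof}
Let $I\in\B(h,b)$. By Remark \ref{families} and Proposition \ref{degeneration}, a change of coordinates and the passage to $I^*$ join $I$ to a model ideal $I(\fb,\pi)$ within $\B(h,b)$. Here $T/\fb$ has Hilbert function $(g_k)$.

Take a chain from $\fb$ to $\fb^\lex$ as in Proposition \ref{pardue} b). All its members have the Hilbert function of $\fb$, and in each degree they have at least as many minimal generators as $\fb$. By Remark \ref{systems} a), each of them belongs to a socle system. Lemma \ref{lifting} a) lifts each family of the chain to a family of model ideals. Lemma \ref{lifting} b) joins $I(\fb,\pi)$ to the first lift, and each lift to the next. By Proposition \ref{model}, all model ideals which occur lie in $\B(h,b)$.

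So $I$ is joined within $\B(h,b)$ to an ideal $I(\fb^\lex,\pi')$. The ideal $\fb^\lex$ depends only on $h$ and $b$, and Lemma \ref{lifting} b) joins the model ideals for any two choices of $\pi'$. This proves the first statement.

A family over $U\subset\mathbb A^1_K$ defines a morphism from $U$ to the graded Hilbert scheme \cite{HS}, and also one to Grothendieck's Hilbert scheme of $\mathbb P^{c+d-1}$. If all $b^0_j$ vanish, then $\B(h,b)$ consists of the saturated ideals of the arithmetically Buchsbaum subschemes $Z$ of dimension $d-1$ with Hilbert function $h$ and $h^i(\mathcal I_Z(j))=b^i_j$ for $1\leq i\leq d-1$. The remaining statements follow.
\end{proof}

The following example shows that Theorem \ref{existence} fails if one only assumes that the maximal ideal annihilates the local cohomology.

\begin{example}
Let $S=K[x,y,u,v]$, $q:=uy-vx$ and $R:=S/\bigl((x,y)^2+(uq,vq)\bigr)$. The ideal $(x,y)^2+(q)$ is a model ideal with $\fb=(x,y)$, for the table whose only nonzero entry is $b^1_0=1$. The class of $q$ spans an ideal $K(-2)$ of $R$. Hence $H^0(R)\cong K(-2)$ and $H^1(R)\cong K$, and $S_+$ annihilates both. The Hilbert function and the table of $R$ give $\sum_kg_kt^k=1$ and $s_2=1$. So $g_2+s_2>g_1^{\langle1\rangle}$, and (M3) is violated.
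\end{example}

\end{document}
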